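\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Mat{{\rm M}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Gal{{\rm Gal}}
\def\Char{{\rm Char}\,}
\def\rk{{\rm rk}}

\begin{document}

\title[Algebraic groups and skew linear groups]
{On abstract homomorphisms from algebraic groups to linear groups over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Borel--Tits description of the abstract representations of a Chevalley group $G(k)$ over an infinite field survives the passage from matrices over a field to matrices over a division ring $E$, which may be infinite dimensional over its center. It survives for every $E$ if $k$ is algebraically closed, real closed or of positive characteristic. For $k$ of characteristic zero, it survives for all $E$ whose center contains the roots of unity if and only if $G(k)$ has elements of arbitrarily large finite order. Thus it fails for number fields and $p$-adic fields; for example, $\SL_2(\Q)$ has a representation of degree at most $24$ over a division ring in which no non-trivial unipotent element fixes a non-zero vector. The proofs rest on a dichotomy, valid for all isotropic simple groups: a representation either preserves unipotence, or satisfies no linear relation among elements which are distinct modulo the center.
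\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be an absolutely almost simple algebraic group which is isotropic over an infinite field $k$, and let $G^+(k)$ be the group generated by the rational points of the unipotent radicals of its parabolic $k$-subgroups. If $G$ is split and simply connected then $G^+(k)=G(k)$. The subject of this paper is the problem of describing the abstract homomorphisms
$$
\rho : G^+(k)\to \GL_m(E),
$$
where $E$ is an arbitrary division ring. We call them {\it representations over $E$} of {\it degree} $m$.

For commutative $E$ the fundamental results are due to A. Borel and J. Tits \cite{BT}. They proved that $\rho$ preserves unipotence, and that for simply connected $G$ an irreducible representation over an algebraically closed field is a tensor product of rational representations twisted by embeddings of $k$; see \cite[\S\S 7, 10]{BT}. The theory has since been extended to non-reductive images and to more general rings in the domain, including division rings; see \cite{Sei}, \cite{LR}, \cite{KS}, \cite{Ra1} and \cite{Ra2}. These works study the Zariski closure of the image, and this tool is lost once $E$ is infinite dimensional over its center. Linear groups over such division rings belong to the classical part of the subject, for which we refer to the survey \cite{W} and the problem collection \cite{JWW}. The isomorphisms between the groups ${\rm PSL}_n$ over division rings are known \cite{Pe}, and homomorphisms which do not raise the degree were studied in \cite{DH}, \cite{Zh} and \cite{Y}. For general $m$, as far as we know, it has remained open whether the Borel--Tits description holds, and even whether unipotence is preserved, already for $\SL_n(\Q)$, $\SL_n(\R)$ and $\SL_n(\C)$.

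We show that the answer is positive for the last two groups and negative for the first, and we identify the arithmetic condition which is responsible. Two definitions are needed. An irreducible representation $\rho$ over $E$ is called {\it standard} if there are a field $F$, an absolutely irreducible representation $\tau: G^+(k)\to\GL_n(F)$ and a ring homomorphism $\theta:F\to\Mat_s(E)$, with $m=ns$, such that in a suitable basis
$$
\rho(g)=\big(\theta(\tau(g)_{ij})\big)_{1\le i,j\le n}\quad\text{for all } g.
$$
The theorem of Borel and Tits applies to $\tau$, so the standard representations are known. Next, for $\Char k=0$ and $d\geq 1$, let $w_d(k)$ be the supremum of the integers $n$ for which the exponent of $\Gal(k(\mu_n)/k)$ divides $d$. For instance $w_2(\Q)=24$ and $w_2(\R)=\infty$. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a split, simply connected, almost simple group over an infinite field $k$, and let $d_1,\dots,d_r$ be the degrees of its Weyl group. The following conditions are equivalent.
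\begin{enumerate}
\item Every irreducible representation of $G(k)$ over a division ring whose center contains all roots of unity is standard.
\item Either $\Char k>0$, or $G(k)$ has elements of arbitrarily large finite order.
\item Either $\Char k>0$, or $w_{d_i}(k)=\infty$ for some $i$.
\end{enumerate}
\end{thm}

The positive half of Theorem \ref{main} comes from the next result, which places no condition on $E$ and includes the groups of relative rank one. We say that $\rho$ is {\it tame} if $\rho(u)-1$ is nilpotent whenever $u$ is a rational point of the unipotent radical of a parabolic $k$-subgroup.

\begin{thm}\label{dichotomy}
Let $G$ be absolutely almost simple and isotropic over an infinite field $k$. Let $\rho$ be a representation of $G^+(k)$ over a division ring with center $K$, and suppose that $\rho$ is not tame. Then $\Char k=0$, and $\rho(g_1),\dots,\rho(g_s)$ are linearly independent over $K$ whenever $g_1,\dots,g_s\in G^+(k)$ are pairwise distinct modulo the center of $G$.
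\end{thm}

Tame representations can be treated by the method of highest weights, which gives the following.

\begin{thm}\label{standard}
Let $G$ be absolutely almost simple and quasi-split over an infinite field $k$. An irreducible representation of $G^+(k)$ over a division ring is standard if and only if it is tame.
\end{thm}

For many fields the hypothesis on the center in Theorem \ref{main} is unnecessary.

\begin{cor}\label{any-E}
Let $k$ be algebraically closed, or real closed, or infinite of positive characteristic, and let $G$ be absolutely almost simple and $k$-isotropic. Let $E$ be any division ring. Then every representation of $G^+(k)$ over $E$ is tame, and it is trivial if $\Char E\ne\Char k$. If $G$ is quasi-split then all its composition factors are standard.
\end{cor}

We now turn to the negative half of Theorem \ref{main}, which holds with an explicit bound on the degree.

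\begin{thm}\label{exotic}
Let $G$ be as in Theorem \ref{main}. Assume that $\Char k=0$ and that $w:=w_{d_1}(k)\cdots w_{d_r}(k)$ is finite. Then there are a division algebra $E$ over $\C$ and an irreducible representation $\rho$ of $G(k)$ over $E$, of degree at most $w$, such that $\rho(g)-1$ is invertible for every $g\in G(k)$ of infinite order.
\end{thm}

The hypothesis holds for every $G$ when $k$ is finitely generated over $\Q$ or is a finite extension of $\Q_p$. The construction starts from the theorem of Farkas and Linnell \cite{FL} on the Atiyah conjecture for congruence subgroups. That theorem supplies representations of the finitely generated subgroups of $G(k)$, and the point is to bound their degrees uniformly.

Our last result allows a division ring in the domain as well; see \cite{DH} and \cite{Y} for earlier results of this kind. Here $\SL_n(D)$ is the group generated by the elementary matrices.

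\begin{cor}\label{degree}
Let $D$ and $E$ be division rings with $D$ infinite, and let $n\ge2$. If there is a non-trivial homomorphism $\SL_n(D)\to\GL_m(E)$ then $m\ge n$. If moreover $\Char D\neq\Char E$ then $\Char D=0$ and $m\ge 2^{n-2}$.
\end{cor}

The results we quote are collected in \S 2, and some elementary lemmas are proved in \S 3. In \S 4 we study representations of a unipotent group extended by a contracting torus. Theorems \ref{dichotomy} and \ref{standard} and the two corollaries are proved in \S 5, and Theorems \ref{exotic} and \ref{main} in \S 6.

\section{Notation and background}
Throughout, $k$ is an infinite field and $E$ is a division ring with center $K$. We say that $K$ {\it contains all roots of unity} if $X^n-1$ splits over $K$ for every $n$. A {\it representation} of a group $H$ over $E$ is an $E$-linear action of $H$ on a non-zero finite dimensional right $E$-space $V$. Then $V$ is a left $K[H]$-module. The words {\it subspace, quotient} and {\it irreducible} always refer to $E$-subspaces. An injective element of $\End_E(V)$ is invertible, and the Jordan--H\"older theorem and Fitting's lemma are available.

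The center of an algebraic group $G$ is denoted by $Z(G)$; see \cite{B} for generalities. If $G$ is absolutely almost simple and $k$-isotropic then $G^+(k)$ is Zariski dense in $G$. When $\Char k=0$ it contains all unipotent elements of $G(k)$, and by the Jacobson--Morozov theorem each of these is the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ under a $k$-homomorphism $\SL_2\to G$. Such a homomorphism maps $\SL_2(k)$ into $G^+(k)$.

\begin{thm}\label{tits}{\rm (Tits \cite{T1})}
If $G$ is absolutely almost simple and $k$-isotropic then every proper normal subgroup of $G^+(k)$ lies in $Z(G)$.
\end{thm}

\begin{thm}\label{steinberg}{\rm (Steinberg \cite[Theorem 1.7]{St})}
Let $G$ be split, semisimple and simply connected over a field $k$ of characteristic zero. Every semisimple conjugacy class of $G(\overline k)$ which is stable under $\Gal(\overline k/k)$ meets $G(k)$.
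\end{thm}

\begin{lemma}\label{local}{\rm (Tits \cite[Lemma 4.1]{T2})}
Let $F$ be a finitely generated field and let $x\in F^*$ have infinite order. Then $F$ embeds in a locally compact field with an absolute value for which $|x|\neq1$.
\end{lemma}

Let $N$ be a torsion-free nilpotent group. We use the following facts from \cite{Pa}. The group $N$ has a bi-invariant total order, and $K[N]$ is a left and right Ore domain. We denote its {\it division ring of fractions} by $K(N)$. If $A\subset N$ is a subgroup then $K(A)\subset K(N)$. Clearing denominators shows that elements of $N$ in distinct cosets $gA$ are right linearly independent over $K(A)$, and similarly on the other side. Finally, by a theorem of P. Hall, if $N$ is finitely generated then the group ring $D[N]$ over any division ring $D$ is Noetherian.

The remaining facts are needed only in \S 6; see \cite[Chapters 8 and 10]{Lu}. For a countable group $\Delta$ let ${\mathcal U}(\Delta)\supset\C[\Delta]$ be the {\it algebra of operators affiliated} to the group von Neumann algebra. Matrices over ${\mathcal U}(\Delta)$ have a real valued {\it von Neumann rank} $\rk$, with $\rk(1)=1$. It is positive on non-zero matrices, additive on block sums and on sums of orthogonal idempotents, and unchanged under multiplication by invertible matrices. For a subgroup $\Delta_0$ we have ${\mathcal U}(\Delta_0)\subset{\mathcal U}(\Delta)$. If $[\Delta:\Delta_0]=j<\infty$ and all matrices over $\C[\Delta_0]$ have integral rank, then all matrices over $\C[\Delta]$ have rank in $\frac1j\Z$.

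Let ${\mathcal D}(\Delta)$ be the smallest subring of ${\mathcal U}(\Delta)$ which contains $\C[\Delta]$ and is closed under taking those inverses which exist in ${\mathcal U}(\Delta)$. By Cramer's rule \cite[\S 7.1]{Co}, for $x\in{\mathcal D}(\Delta)$ some matrix ${\rm diag}(x,1,\dots,1)$ has the form $PAQ$, where $A$ is a matrix over $\C[\Delta]$ and $P,Q$ are invertible over ${\mathcal U}(\Delta)$. In particular,
\begin{equation}\label{cramer}
\rk(x)\in\rk(A)+\Z .
\end{equation}

\begin{thm}\label{atiyah}{\rm (Farkas--Linnell \cite{FL}, Jaikin-Zapirain \cite{JZ})}
Let $p$ be an odd prime and let $\Delta_0$ be a countable subgroup of the kernel of $\GL_n(\Z_p)\to\GL_n(\F_p)$. Then every matrix over $\C[\Delta_0]$ has integral rank, and ${\mathcal D}(\Delta_0)$ is a division ring.
\end{thm}

Integrality for algebraic coefficients follows from \cite[Theorem 1.1]{FL}, and the passage to complex coefficients is the main theorem of \cite{JZ}. The second assertion follows from the first by \cite[Lemma 10.39]{Lu}.

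\section{Preliminary results}
We start with two well-known observations.

\begin{lemma}\label{schur}
Let $V$ be a representation of degree $m$ of a group $N$ over $E$.
\begin{enumerate}
\item If $N$ is abelian and $V$ is irreducible then each element of $K[N]$ acts as zero or invertibly. Thus the annihilator $P$ of $V$ is prime, and the field of fractions of $K[N]/P$ acts on $V$.
\item If $N$ is nilpotent and acts by unipotent elements then $V^N\ne0$, and $I^mV=0$ for the augmentation ideal $I$ of $\Z[N]$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
In (1) the kernel of each element is an invariant subspace. In (2), applying (1) to an irreducible subspace for the center $Z$ of $N$, we get $V^Z\neq0$. Induction on the nilpotency class gives $V^N\ne0$, and induction on $m$ gives $I^mV=0$.
\hfill$\Box$

\medskip
The next lemma is a theorem of A. E. Zalesskii (cf. \cite[Chapter 9]{Pa}). We include a short proof.

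\begin{lemma}\label{zal}
Let $N$ be a torsion-free nilpotent group with center $Z$. Then $J\cap K[Z]\ne0$ for every non-zero two-sided ideal $J$ of $K[N]$.
\end{lemma}

\noindent{\bf Proof.}
Let $(N_j)$ be the upper central series and let $j$ be minimal with $J\cap K[N_j]\ne0$. Suppose that $j\ge2$, and put $H=N_{j-1}$. Let $J'$ be the left $K(H)$-span of $J\cap K[N_j]$ in $\bigoplus_{x\in N_j/H}K(H)x$. It is stable under conjugation by $N$ and right multiplication by $N_j$, and clearing denominators gives $J'\cap K(H)=0$. Choose a non-zero $\alpha\in J'$ with the fewest non-zero components. We may take $\alpha=1+a_2x_2+\cdots+a_nx_n$, where $n\geq 2$, $a_i\in K(H)^*$ and $1,x_2,\dots,x_n$ lie in distinct cosets of $H$. Conjugation by $g\in N$ preserves each $K(H)x$, so $g\alpha g^{-1}-\alpha$ is shorter than $\alpha$ and vanishes. Hence $a_2x_2$ commutes with $N$.

A bi-invariant order on $N$ defines a homomorphism $K(N)^*\to N$ which sends an element of $K[N]\setminus\{0\}$ to the largest member of its support. The image of $a_2x_2$ lies in $Hx_2$ and is central in $N$. As $Z\subset H$ we get $x_2\in H$, a contradiction.
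\hfill$\Box$

\begin{lemma}\label{phases}
Let $F$ be a field and let $x_{ij}\in F^*$ for $1\le i\le s$ and $1\le j\le d$. Assume that for all $i\ne i'$ some quotient $x_{ij}/x_{i'j}$ has infinite order. Then the functions $f_i(t)=\prod_{j=1}^d x_{ij}^{\,t^j}$ of the positive integer $t$ are linearly independent over $F$.
\end{lemma}

\noindent{\bf Proof.}
Otherwise, discarding indices, we may assume that $\sum_ic_if_i=0$ is a shortest non-trivial relation, that all $c_i\neq0$, and that $F$ is finitely generated. Clearly $s\ge2$. By Lemma \ref{local} we embed $F$ in a locally compact field so that $|x_{1j}|\ne|x_{2j}|$ for some $j$. The real polynomials $\log|f_i(t)|$ have no constant term and are not all equal. Let $S$ be the set of indices for which this polynomial is eventually largest, and fix $i_0\in S$. Then $S$ is a proper subset, $|x_{ij}/x_{i_0j}|=1$ for $i\in S$, and
$$
g(t):=\sum_{i\in S}c_i\frac{f_i(t)}{f_{i_0}(t)}=-\sum_{i\notin S}c_i\frac{f_i(t)}{f_{i_0}(t)}\longrightarrow0\quad\text{as }t\to\infty .
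$$
Given finitely many elements $y$ of absolute value one, there are integers $h_n\to\infty$ such that $y^{h_n^j}\to1$ for each $y$ and each $1\le j\le d$. In the non-archimedean case one takes $h_n=n!$, and in the archimedean case this is Weyl's recurrence theorem for polynomials without constant term. Taking the $y$ to be the $x_{ij}/x_{i_0j}$ with $i\in S$, we get $g(t+h_n)\to g(t)$ for every $t$. Hence $g=0$, which is a shorter relation.
\hfill$\Box$

\medskip
We also need a form of Cassels' embedding theorem \cite{Ca} in which the prime satisfies a congruence.

\begin{lemma}\label{cassels}
Let $\Char k=0$ and let $R\subset k$ be a finitely generated subring. Suppose that some $\sigma\in\Gal(\overline k/k)$ acts on $\mu_n$ as the $c$-th power. Then $R$ embeds in $\Z_p$ for infinitely many primes $p\equiv c\pmod n$.
\end{lemma}

\noindent{\bf Proof.}
The algebraic closure $k_0$ of $\Q$ in the field of fractions of $R$ is a number field. Enlarging $R$ within its field of fractions, we may assume that it is smooth, with geometrically irreducible fibers, over a ring $O$ of $S$-integers of $k_0$. By Chebotarev's theorem there are infinitely many primes of $O$ at which the completion of $O$ is $\Z_p$ and whose Frobenius in $\Gal(k_0(\mu_n)/k_0)$ is the restriction of $\sigma$. For these, $p\equiv c\pmod n$.

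If $p$ is large then the Lang--Weil estimate and Hensel's lemma show that $X=\Hom_O(R,\Z_p)$ is non-empty. It is a compact open set of $\Q_p$-points of a smooth geometrically irreducible variety. Each non-zero element of $R$ therefore vanishes on a closed nowhere dense subset of $X$. Since $R$ is countable, Baire's theorem gives an injective element of $X$.
\hfill$\Box$

\section{Representations of unipotent and solvable groups}
In this section $\Char k=0$, and $U$ is a unipotent $k$-group with a $k$-action $\lambda$ of ${\mathbb G}_m$ all of whose weights on the Lie algebra of $U$ are positive. We put $B=k^*\ltimes U(k)$. The first result is in the spirit of the theorems of Roseblade \cite{Ro} and Brookes \cite{Br} on invariant ideals of group algebras.

\begin{prop}\label{irreducible}
Let $W$ be an irreducible representation of $B$ over $E$. Then $U$ has a normal $\lambda$-stable $k$-subgroup $U_1$ such that $U_1(k)$ acts trivially on $W$ and every non-zero element of $K[U(k)/U_1(k)]$ acts invertibly.
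\end{prop}

\noindent{\bf Proof.}
Among the normal $\lambda$-stable $k$-subgroups whose rational points act trivially choose $U_1$ of largest dimension. Since $(U/U_1)(k)=U(k)/U_1(k)$, we may replace $U$ by $U/U_1$. Put $N=U(k)$. By the Ore condition, the vectors killed by some non-zero element of $K[N]$ form a subspace of $W$, and it is $B$-invariant. If it is zero we are done. Suppose then that it is $W$.

The annihilator $J$ of $W$ in $K[N]$ is the intersection of the annihilators of the vectors of an $E$-basis, so $J\ne0$ by the Ore condition. By Lemma \ref{zal} we have $J\cap K[Z]\ne0$, where $Z$ is the center of $N$. The group $Z$ consists of the rational points of the center of $U$. We regard it as a $k$-vector space, graded by the weights of $\lambda$.

By Lemma \ref{schur} the annihilators in $K[Z]$ of the composition factors of $W|_Z$ form a finite set of non-zero prime ideals. This set is permuted by $k^*$. So there is $c\ge1$ such that each of these ideals is stable under $\lambda(t^c)$ for all $t\in k^*$. Let $W_1\subset W$ be an irreducible $Z$-subspace and let $P$ be its annihilator. Let $F$ be the field of fractions of $K[Z]/P$, and $\chi:Z\to F^*$ the natural homomorphism.

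Take a non-zero element of $P$, with support $z_1,\dots,z_s$ and coefficients $c_1,\dots,c_s$. Let $z_{ij}$ be the component of $z_i$ of weight $j$. Applying $\lambda(t^c)$ we obtain
$$
\sum_i c_i\prod_{j\ge1}\chi(z_{ij})^{t^{cj}}=0\quad\text{for all positive integers }t.
$$
By Lemma \ref{phases} there are $i\ne i'$ such that every $\chi(z_{ij}-z_{i'j})$ has finite order. As $z_i\neq z_{i'}$, it follows that $\ker\chi$ contains a non-zero homogeneous vector $z$, of weight $j$ say.

The set of $a\in k$ with $az\in\ker\chi$ is an additive group containing all $n$-th powers, where $n=cj$. It is the whole of $k$, because the $(n-1)$-st difference of the polynomial $X^n$ is $n!X$ plus a constant. Thus $kz$ acts trivially on $W_1$. Since $kz$ is normal in $B$, its fixed space is $B$-invariant, so $kz$ acts trivially on $W$. But $kz$ is the group of rational points of a one dimensional central $\lambda$-stable subgroup of $U$. This contradicts the choice of $U_1$.
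\hfill$\Box$

\medskip
It will matter that the next result provides a quotient and not merely a composition factor.

\begin{prop}\label{quotient}
Let $V$ be a representation of $B$ over $E$ on which some element of $U(k)$ is not unipotent. Then $V$ has an irreducible quotient on which $U(k)$ acts non-trivially.
\end{prop}

\noindent{\bf Proof.}
Let $1=N_0\subset N_1\subset\cdots$ be the upper central series of $N=U(k)$, and let $N_j$ be the last term which acts by unipotent elements. Let $I$ be the augmentation ideal of $\Z[N_j]$ and $m=\dim V$. Then $I^mV=0$ by Lemma \ref{schur}. Put $\overline V=V/IV$. The rule $(n_1,\dots,n_a,v)\mapsto(n_1-1)\cdots(n_a-1)v$ induces $N$-equivariant surjections
$$
(N_j/[N_j,N_j])^{\otimes a}\otimes_\Z\overline V\longrightarrow I^aV/I^{a+1}V .
$$
As $N$ is nilpotent, it acts unipotently on $N_j/[N_j,N_j]$. Hence an element of $N$ which is unipotent on $\overline V$ is unipotent on $V$. Consequently some element of $N_{j+1}$ is not unipotent on $\overline V$.

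The group $N_{j+1}$ acts on $\overline V$ through an abelian quotient. Write $\overline V$ as a direct sum of indecomposable $N_{j+1}$-subspaces. By Fitting's lemma, on each summand every $g-1$ with $g\in N_{j+1}$ is nilpotent or invertible. The sum of the summands on which all of them are nilpotent is
$$
\overline V_0=\{v\in\overline V : (g-1)^mv=0\text{ for all }g\in N_{j+1}\}.
$$
This is a proper $B$-invariant subspace, and $\overline V/\overline V_0$ has no non-zero quotient on which $N_{j+1}$ is trivial. Any irreducible $B$-quotient of $\overline V/\overline V_0$ is as required.
\hfill$\Box$

\section{Representations of isotropic simple groups}
In this section $G$ is absolutely almost simple and $k$-isotropic, $\Gamma=G^+(k)$, and $\rho$ is a representation of $\Gamma$ on a space $V$ of dimension $m$ over $E$. The unipotent radical of a minimal parabolic $k$-subgroup is $k$-split, and we fix a $k$-embedding $x_0$ of ${\mathbb G}_a$ in it.

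\begin{lemma}\label{char}
If $\Char k>0$ then $\rho$ is tame. If $\rho$ is tame and $\Char k\ne\Char E$ then $\rho$ is trivial.
\end{lemma}

\noindent{\bf Proof.}
Let $\Char k=p>0$. Unipotent elements of $\Gamma$ have $p$-power order, so $\rho$ is tame if $\Char E=p$. Suppose that $\Char E\ne p$. By Lemma \ref{schur} (1) the infinite group $x_0(k)$, of exponent $p$, acts on each of its composition factors in $V$ through a group of order at most $p$. So some non-trivial element of $x_0(k)$ acts unipotently on $V$, hence trivially. By Theorem \ref{tits}, $\rho$ is trivial.

If $\Char k=0$ and $\Char E>0$ then the unipotent elements of $\GL(V)$ have bounded order, whereas those of $\Gamma$ have unipotent roots of every order. So a tame $\rho$ is trivial.
\hfill$\Box$

\medskip
The idea of the next proof is to move a linear relation into the big cell and conjugate it by a cocharacter evaluated at an integer $q$. On one side this takes powers of unipotent elements, which stay in a finitely generated group. On the other side it extracts roots, which leave every finitely generated group.

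\medskip
\noindent{\bf Proof of Theorem \ref{dichotomy}.}
By Lemma \ref{char} we have $\Char k=0$. Let $u\in\Gamma$ be a unipotent element such that $\rho(u)$ is not unipotent. The Jacobson--Morozov theorem gives a $k$-cocharacter $\lambda$ with $\lambda(k^*)\subset\Gamma$ such that $u\in U(k)$, where $U$, $M$ and $U^-$ are the subgroups of $G$ corresponding to the positive, zero and negative weights of $\lambda$. Multiplication is a $k$-isomorphism of $U\times M\times U^-$ onto an open subset $\Omega$ of $G$.

We apply Propositions \ref{quotient} and \ref{irreducible} to $B=k^*\ltimes U(k)$. They give a $B$-equivariant surjection $\pi:V\to W\neq0$ and a proper normal $\lambda$-stable $k$-subgroup $U_1$ of $U$ with the following property: $U(k)$ acts on $W$ through $N=U(k)/U_1(k)$, and this action extends to the division ring $D=K(N)$. Choose a non-zero homogeneous linear form on the abelianization of $U/U_1$. It defines a non-zero $k$-homomorphism $\eta:U\to{\mathbb G}_a$, trivial on $U_1$, such that
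$$
\eta(\lambda(t)x\lambda(t)^{-1})=t^a\eta(x)\quad\text{for some integer }a>0.
$$

Suppose now that $g_1,\dots,g_s\in\Gamma$ are distinct modulo $Z(G)$ and that
\begin{equation}\label{relation}
\sum_{i=1}^sc_i\rho(g_i)=0,\qquad c_i\in K^* .
\end{equation}
We derive a contradiction in three steps.

{\it Step 1: General position.} Let $f$ be the function on $\Omega$ obtained by applying $\eta$ to the $U$-component. It is a non-constant rational function on $G$. For $i\neq j$ the rational function $(x,y)\mapsto f(xg_iy)-f(xg_jy)$ on $G\times G$ is non-zero. Indeed, otherwise $f$ would be invariant under right translation by all conjugates of the non-central element $g_i^{-1}g_j$, and these generate $G(\overline k)$. As $\Gamma$ is Zariski dense, we may replace every $g_i$ by $xg_iy$, for suitable $x,y\in\Gamma$, and assume that
$$
g_i=u_im_iv_i,\qquad u_i\in U(k),\quad m_i\in M(k)\cap\Gamma,\quad v_i\in U^-(k),
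$$
where $\eta(u_1),\dots,\eta(u_s)$ are distinct.

For a positive integer $q$ put $u_i(q)=\lambda(q)^{-1}u_i\lambda(q)$ and $v_i(q)=\lambda(q)^{-1}v_i\lambda(q)$. Let $\overline u_i(q)$ be the image of $u_i(q)$ in $N$. Conjugating \eqref{relation} and composing with $\pi$ gives
\begin{equation}\label{relation-q}
\sum_{i=1}^s c_i\,\overline u_i(q)\circ\pi\circ\rho(m_iv_i(q))=0\quad\text{in }\Hom_E(V,W).
\end{equation}
Each $v_i$ is a finite product of elements $\exp X$, with $X$ rational and homogeneous of some weight $-j<0$, and $\lambda(q)^{-1}(\exp X)\lambda(q)=(\exp X)^{q^j}$. Hence there is one finitely generated subgroup $H$ of $U^-(k)$ containing $v_i(q)$ for all $i$ and $q$.

{\it Step 2: The module of relations.} Consider the map
$$
\Phi:D[H]^s\to\Hom_E(V,W),\qquad
\Big(\sum_{h}a_{i,h}\,h\Big)_i\longmapsto\sum_{i,h}a_{i,h}\circ\pi\circ\rho(m_ih).
$$
Its kernel ${\mathcal K}$ is stable under left multiplication by $D$ and right multiplication by $H$. These commuting operations make $D[H]^s$ a free left module of rank $s$ over $D[H^{\rm op}]$. This ring is Noetherian, so ${\mathcal K}$ has a finite set of generators. Their finitely many coefficients lie in $D_0=K(A)$ for some finitely generated subgroup $A$ of $N$. It follows that ${\mathcal K}$ is the left $D$-span of ${\mathcal K}_0={\mathcal K}\cap D_0[H]^s$.

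Let $\varphi:D\to D_0$ be any right $D_0$-linear map, and apply it to $D[H]^s$ coefficient by coefficient. For $b\in D$ and $\kappa\in{\mathcal K}_0$ we have $\varphi(b\kappa)=\varphi(b)\kappa$. Therefore
\begin{equation}\label{stable}
\varphi({\mathcal K})\subset{\mathcal K}.
\end{equation}

{\it Step 3: Extracting roots.} The group $\eta(A)\subset k$ is finitely generated. So, for large $q$, it contains none of the elements
$$
\eta(u_i(q))-\eta(u_j(q))=q^{-a}\big(\eta(u_i)-\eta(u_j)\big),\qquad i\ne j.
$$
Fix such a $q$. The cosets $\overline u_i(q)A$ are distinct, so the elements $c_i\overline u_i(q)$ of $D$ are right linearly independent over $D_0$. Choose $\varphi$ which sends the first of them to $1$ and the others to $0$. By \eqref{relation-q} the vector $\big(c_i\overline u_i(q)\,v_i(q)\big)_i$ lies in ${\mathcal K}$. By \eqref{stable} so does $(v_1(q),0,\dots,0)$. This says that $\pi\circ\rho(m_1v_1(q))=0$, which is impossible as $\pi\neq0$.
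\hfill$\Box$

\medskip
We next prove Theorem \ref{standard}. The decomposition \eqref{smith} below is the analogue of a familiar one for linear representations; cf. \cite{Sm}.

\medskip
\noindent{\bf Proof of Theorem \ref{standard}.}
A representation over a field is tame, by \cite{BT} or by Theorem \ref{dichotomy}. Hence standard representations are tame. Conversely, let $\rho$ be tame and irreducible. Let $TU$ and $TU^-$ be opposite Borel $k$-subgroups with common maximal torus $T$. Put $T_0=T(k)\cap\Gamma$ and $\Omega=U^-TU$, so that $\Gamma\cap\Omega=U^-(k)T_0U(k)$.

{\it Step 1: Every $\rho(g)$ is an integral linear combination of elements of $\rho(\Gamma\cap\Omega)$.} The $\Gamma$-conjugates of $x_0({\mathbb G}_a)$ generate $G$. By \cite[Proposition 2.2]{B} there are $\Gamma$-conjugates $x_1,\dots,x_n$ of $x_0$ such that the morphism $\xi(t_1,\dots,t_n)=x_1(t_1)\cdots x_n(t_n)$ is dominant. Call a map of abelian groups {\it polynomial} if, for some $d$, all its $d$-fold differences vanish. By Lemma \ref{schur} (2) each $\rho\circ x_i:k\to\End_E(V)$ is polynomial. By the Leibniz rule for differences so is $\rho\circ\xi$ on $k^n$. Thus for some $d$ and all $a_1,\dots,a_d\in k^n$ we have
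$$
\sum_{S\subset\{1,\dots,d\}}(-1)^{|S|}\rho\Big(g\,\xi\big(\textstyle\sum_{i\in S}a_i\big)\Big)=0 .
$$
The term with $S=\emptyset$ is $\rho(g)$. As $k$ is infinite and $\xi$ is dominant, the $a_i$ can be chosen so that all other terms come from $\Omega$.

{\it Step 2: The highest weight space.} Let $V_0=V^{U(k)}$ and $V'=\sum_{v\in U^-(k)}(\rho(v)-1)V$. Both are $T_0$-invariant, and by Lemma \ref{schur} (2) we have $V_0\ne0$ and $V'\ne V$. Let $X\subset V_0$ be a non-zero $T_0$-invariant subspace. By irreducibility and Step 1, $V$ is spanned by $\rho(U^-(k))X$, so $V=X+V'$. This rules out $X=V_0\cap V'$. Hence
\begin{equation}\label{smith}
V=V_0\oplus V',
\end{equation}
and it follows that $X=V_0$. So $V_0$ is irreducible under the abelian group $T_0$. By Lemma \ref{schur} (1) the operators $\rho(t)|_{V_0}$, $t\in T_0$, generate a field $F\subset\End_E(V_0)$. Let $\iota:V_0\to V$ and $e:V\to V_0$ be the inclusion and the projection. For $g=vtu\in\Gamma\cap\Omega$ we have $e\rho(g)\iota=\rho(t)|_{V_0}$. By Step 1, $e\rho(g)\iota\in F$ for all $g\in\Gamma$.

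{\it Step 3: The linear representation.} Let $L\subset\Hom_E(V_0,V)$ be the right $F$-span of the maps $\rho(g)\iota$. The group $\Gamma$ acts $F$-linearly on $L$, and evaluation is a surjective equivariant $E$-linear map
\begin{equation}\label{evaluation}
L\otimes_FV_0\to V .
\end{equation}
The maps $l\mapsto e\rho(g)l$, $g\in\Gamma$, are $F$-linear forms on $L$. They have no common zero $l\neq0$, since the image of such an $l$ would generate a non-zero invariant subspace of $V'$. So if $l_1,\dots,l_b\in L$ are linearly independent over $F$, there are $g_1,\dots,g_b\in\Gamma$ with $(e\rho(g_i)l_j)\in\GL_b(F)$. If $\sum_jl_j(y_j)=0$ with $y_j\in V_0$, then applying the maps $e\rho(g_i)$ shows that all $y_j$ vanish. Thus \eqref{evaluation} is an isomorphism, and in particular $\dim_FL\le m$.

It remains to see that $L$ is absolutely irreducible. If $l\in L$ is fixed by $U(k)$ then $l=\iota el\in\iota F$. So the $U(k)$-fixed vectors of $L\otimes_F\overline F$ are the multiples of $\iota$. As $U(k)$ acts unipotently, every non-zero $\Gamma$-invariant subspace of $L\otimes_F\overline F$ contains $\iota$, which generates the whole space. We take for $\tau$ the action of $\Gamma$ on $L$ and for $\theta$ the action of $F$ on $V_0$.
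\hfill$\Box$

\medskip
Theorem \ref{dichotomy} restricts the torsion of a group which has a non-tame representation.

\begin{prop}\label{torsion}
Suppose that $\rho$ is not tame.
\begin{enumerate}
\item If $K$ contains all roots of unity then every element of finite order in $\Gamma$ has order at most $m\,|Z(G)(k)|$.
\item If $H\subset\Gamma$ is a finite subgroup with $H\cap Z(G)=1$ then the length of $K[H]$ as a right module over itself is at most $m$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.}
(1) If $g$ has finite order then the minimal polynomial of $\rho(g)$ over $K$ is a product $\prod_{i=1}^d(X-a_i)$. The subspaces $\prod_{i\le j}(\rho(g)-a_i)V$ decrease strictly for $0\le j\le d$, since otherwise a factor could be omitted. So $d\le m$. By Theorem \ref{dichotomy} two of $1,g,\dots,g^m$ agree modulo $Z(G)$.

(2) By Theorem \ref{dichotomy}, $K[H]$ acts faithfully on $V$. It is a Frobenius algebra, so for right ideals $I\subsetneq I'$ there is $a\in K[H]$ with $aI=0$ and $aI'\ne0$. Hence $IV\subsetneq I'V$.
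\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{any-E}.}
By Lemma \ref{char} and Theorem \ref{standard} it suffices to prove tameness when $\Char k=0$. Let $\ell$ be an odd prime not dividing $|Z(G)(k)|$. For every $a$ the group $\SL_2(k)$ contains a rotation of order $\ell^a$. Hence $\Gamma$ contains a cyclic group $H$ of this order with $H\cap Z(G)=1$. As $X^{\ell^a}-1$ is a product of $a+1$ non-constant polynomials, the length of $K[H]$ is at least $a+1$. Now apply Proposition \ref{torsion} (2) with $a=m$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{degree}.}
Let $k$ be a maximal subfield of $D$. It is infinite, because a division ring with a finite maximal subfield is finite. The proper normal subgroups of $\SL_n(D)$ are central, so the restriction $\rho$ of the homomorphism to $\SL_n(k)$ has central kernel. Suppose that $\rho$ is tame. Then $\Char D=\Char E$ by Lemma \ref{char}. The upper unitriangular subgroup of $\SL_n(k)$ has nilpotency class $n-1$, and by Lemma \ref{schur} (2) its image has class at most $m-1$. So $m\ge n$.

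If $\rho$ is not tame then $\Char D=0$, and we use Proposition \ref{torsion} (2). For an elementary abelian $2$-group $H$ the length of $K[H]$ is $|H|$, in every characteristic. The diagonal sign matrices in $\SL_n(\Q)$ with last entry $1$ give $m\ge2^{n-2}$, which is at least $n$ if $n\ge4$. For $n=3$ the group of all diagonal sign matrices in $\SL_3(\Q)$ gives $m\ge4$. For $n=2$ a subgroup of order three gives $m\ge2$.
\hfill$\Box$

\section{Non-standard representations}
In this section $G$ is split, simply connected and almost simple, and we regard it as a closed subgroup scheme of some $\GL_n$ over $\Z$. Let $v_\ell$ be the $\ell$-adic valuation. For $\Char k=0$ let $H_\ell\subset\Z_\ell^*$ be the image of the $\ell$-adic cyclotomic character of $k$. Then $w_d(k)$ is the product of the numbers $\ell^{a_\ell}$, where
\begin{equation}\label{wd}
a_\ell=\min_{c\in H_\ell}v_\ell(c^d-1)\in\{0,1,\dots,\infty\}.
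\end{equation}
The next proof applies Minkowski's method, used in \cite{Se} to bound the finite subgroups of $G(k)$, to the denominators of von Neumann ranks.

\begin{prop}\label{bounded}
Assume the hypotheses of Theorem \ref{exotic}, and let $\Delta\subset G(k)$ be a finitely generated subgroup. Then there are a division algebra $E_\Delta$ over $\C$, an integer $1\le m_\Delta\le w$ and a homomorphism $\rho_\Delta:\Delta\to\GL_{m_\Delta}(E_\Delta)$ such that $\rho_\Delta(g)-1$ is invertible for all $g\in\Delta$ of infinite order.
\end{prop}

\noindent{\bf Proof.}
For each prime $\ell$ one element $c_\ell\in H_\ell$ attains the minimum in \eqref{wd} for all $d$. If $\ell$ is odd we take a topological generator of $H_\ell$. For $\ell=2$ we note that $v_2(c^d-1)$ is $v_2(c-1)$ for odd $d$ and $v_2(c^2-1)+v_2(d/2)$ for even $d$. Since $2$ is one of the degrees, $w_2(k)$ is finite, so $v_2(c-1)$ and $v_2(c^2-1)$ have finite minima on $H_2$. For each of these two functions, the elements at which it exceeds its minimum form a proper subgroup. We take $c_2$ outside both subgroups.

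Choose a finitely generated ring $R\subset k$ with $\Delta\subset G(R)$, and fix $\ell$. By Lemma \ref{cassels} there is an odd prime $p\ne\ell$, as close $\ell$-adically to $c_\ell$ as we wish, such that $R$ embeds in $\Z_p$. The order of $G(\F_p)$ is a power of $p$ times $\prod_i(p^{d_i}-1)$. Thus we can arrange that $v_\ell(|G(\F_p)|)=v_\ell(w)$. The kernel $\Delta_0$ of $\Delta\to G(\Z_p)\to G(\F_p)$ has index dividing $|G(\F_p)|$, and Theorem \ref{atiyah} applies to it. So, for every matrix $A$ over $\C[\Delta]$, the number $w\,\rk(A)$ is rational with denominator prime to $\ell$. The rank does not depend on $\ell$, and therefore $w\,\rk(A)\in\Z$. By \eqref{cramer},
\begin{equation}\label{gap}
\rk(x)\ge 1/w\quad\text{for all non-zero }x\in{\mathcal D}(\Delta).
\end{equation}

Now fix one such subgroup $\Delta_0$. The division ring ${\mathcal D}(\Delta_0)$ is normalized by $\Delta$. Hence $S=\sum_{g\in\Delta/\Delta_0}{\mathcal D}(\Delta_0)g$ is a $\C$-subalgebra of ${\mathcal D}(\Delta)$ containing $\Delta$. It is Artinian, being finite dimensional over ${\mathcal D}(\Delta_0)$. Let $\Mat_{m_\Delta}(E_\Delta)$ be a simple quotient of $S$, and let $\rho_\Delta$ be the resulting representation. Lifting idempotents, we find $m_\Delta$ non-zero orthogonal idempotents in $S$. So $m_\Delta\le w$ by \eqref{gap}.

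If $g\in\Delta$ has infinite order, choose $j\ge1$ with $g^j\in\Delta_0$. Then $g^j-1$ is a non-zero element of ${\mathcal D}(\Delta_0)$ and is invertible there. It is the product of the commuting elements $g-1$ and $1+g+\cdots+g^{j-1}$, so $g-1$ is invertible in $S$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{exotic}.}
On the set of finitely generated subgroups $\Delta$ of $G(k)$ choose an ultrafilter which contains $\{\Delta:g\in\Delta\}$ for every $g\in G(k)$. The integers $m_\Delta$ of Proposition \ref{bounded} take one value $m\le w$ on a set of the ultrafilter. The ultraproduct $E$ of the $E_\Delta$ is a division algebra over $\C$, and the $\rho_\Delta$ define a homomorphism $G(k)\to\GL_m(E)$. In this representation $g-1$ is invertible for each $g$ of infinite order. The same holds in any irreducible subrepresentation.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
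Assume (2). By Lemma \ref{char} and Proposition \ref{torsion} (1) the representations in (1) are tame, and by Theorem \ref{standard} they are standard. If (3) fails then Theorem \ref{exotic} gives an irreducible representation which is not tame, hence not standard, over a division ring whose center contains $\C$. So (1) implies (3).

It remains to deduce (2) from (3) when $\Char k=0$; compare \cite{Se}. Let $d$ be a degree with $w_d(k)=\infty$. Let $T$ be a split maximal torus, $Y$ its cocharacter lattice and ${\mathcal W}$ the Weyl group. Comparing poles in Molien's formula
$$
\frac1{|{\mathcal W}|}\sum_{\omega\in{\mathcal W}}\frac1{\det(1-X\omega)}=\prod_{i=1}^r\frac1{1-X^{d_i}},
$$
we see that every $d$-th root of unity is an eigenvalue of some $\omega\in{\mathcal W}$ on $Y\otimes\C$. Hence $X^d-1$ divides $\prod_\omega\det(X-\omega)$ in $\Z[X]$.

By \eqref{wd} there are two cases. In the first, there are infinitely many primes $\ell$ for which the image of $H_\ell$ in $\F_\ell^*$ is killed by $d$; for any of them put $\Lambda=\F_\ell$ and $n=\ell$. In the second, some $H_\ell$ is itself killed by $d$; put $\Lambda=\Z_\ell$ and let $n$ be any power of $\ell$. In both cases $n$ can be arbitrarily large, and the image of $H_\ell$ in $\Lambda^*$ is generated by an element $c$ with $c^d=1$.

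As $\Lambda$ is a domain, $\det(c-\omega)=0$ for some $\omega\in{\mathcal W}$. So there is $y\in Y\otimes\Lambda$, non-zero modulo $\ell$, with $\omega y=cy$. Let $\zeta$ be a primitive $n$-th root of unity. The element $s=y\otimes\zeta$ of $Y\otimes\mu_n\subset T(\overline k)$ has order $n$, and each of its Galois conjugates has the form $s^{c^j}=\omega^j(s)$. Thus the conjugacy class of $s$ is Galois stable. By Theorem \ref{steinberg}, $G(k)$ has an element of order $n$.
\hfill$\Box$

\begin{rmk}
{\rm The conditions of Theorem \ref{main} depend on $G$ as well as on $k$. Let $k$ be the subfield of $\Q^{\rm ab}$ fixed by $\mu_3\times\prod_{\ell\ne7}\Z_\ell^*$, where $\mu_3\subset\Z_7^*$. Then $w_2(k)=24$ and $w_3(k)=\infty$. So the conditions fail for $\SL_2$ and hold for $\SL_n$ with $n\ge3$.}
\end{rmk}

\begin{rmk}
{\rm We have not classified the non-standard representations, and two existence questions are left open. Outside the cases covered by Proposition \ref{torsion} (2), we do not know whether a group with unbounded torsion can have a non-tame representation over a division ring whose center lacks roots of unity. Nor do we know whether $\SL_3(\Q)$ has a non-trivial representation over a division ring of positive characteristic. By Lemma \ref{char} and Theorem \ref{dichotomy}, such a representation would be faithful on the group algebra.}
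\end{rmk}

\end{document}
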